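# Sharp binding threshold and large-mass asymptotics for self-bound dipolar condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Stylianou proved that the extended dipolar Gross–Pitaevskii energy has ground states above a critical mass $c_b$ and none below it. We determine $c_b$ up to constant factors for all parameters, and we find its exact asymptotics at the boundary of the binding regime. For the dipolar kernel this solves a problem of Triay. We also obtain the two-term large-mass expansion of the ground state energy, with explicit constants, and the limiting mass distribution of all ground states. The main tool is a dimension reduction by random shears, which needs no symmetry or confinement assumption.

## 1. Introduction

### 1.1 Setting

Let $4<p\le 6$, $\lambda_3>0$, $\lambda_2\ne0$, and $K(x)=(x_1^2+x_2^2-2x_3^2)/|x|^5$. For $u\in H^1(\mathbb R^3;\mathbb C)$ put
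$$E(u)=\int \tfrac12|\nabla u|^2+\tfrac{\lambda_1}2|u|^4+\tfrac{\lambda_2}2(K*|u|^2)|u|^2+\tfrac{2\lambda_3}p|u|^p,\qquad \gamma(c)=\inf_{\|u\|_2^2=c}E(u).$$
Write $x=(y,z)\in\mathbb R^k\times\mathbb R^d$, with dual variables $(\eta,\zeta)$, as follows.

- **Needle case** ($\lambda_2>0$): $k=1$, $d=2$, $y=x_3$, and $a=\frac{4\pi}3\lambda_2-\lambda_1$.
- **Pancake case** ($\lambda_2<0$): $k=2$, $d=1$, $z=x_3$, and $a=-\frac{8\pi}3\lambda_2-\lambda_1$.

Let $b=4\pi|\lambda_2|$. Since $\widehat K(\xi)=4\pi\xi_3^2/|\xi|^2-4\pi/3$,
$$E(u)=\tfrac12\|\nabla u\|_2^2-\tfrac a2\|u\|_4^4+\tfrac{2\lambda_3}p\|u\|_p^p+\tfrac b2D(|u|^2),\qquad D(\rho)=\frac1{(2\pi)^3}\int\frac{|\eta|^2\,|\hat\rho|^2}{|\eta|^2+|\zeta|^2}.$$

### 1.2 Known results

Luo and Stylianou [LS] proved that there is no minimizer if $a\le0$. If $a>0$, there is $c_b\in(0,\infty)$ such that $\gamma(c)<0$ exactly for $c>c_b$. Minimizers exist for $c>c_b$ and do not exist for $c<c_b$. Their lower bound on $c_b$ stays bounded as $a\downarrow0$, and their upper bound is implicit.

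Existence at $c=c_b$ was proved by Triay [T] for $p=5$. For $p=6$ it follows from Ardila's sharp Gagliardo–Nirenberg–Hölder inequality [A].

Triay also estimated the threshold for $p=5$. Let $\varepsilon>1$ be the relative dipolar strength (his $b$). His critical mass is $\lambda_c(\varepsilon)=2^{3/2}c_b$, in the needle case with $a=\varepsilon-1$, $b=3\varepsilon$, $\lambda_3=1$. He proved $\lambda_c\gtrsim(\varepsilon-1)^{-5/2}$, and asked for the exact asymptotics as $\varepsilon\to1$ and $\varepsilon\to\infty$.

I know of no rigorous second-order expansion of $\gamma(c)$. The closest results concern the sharp-interface energy $\operatorname{Per}(\Omega)+D(1_\Omega)$ in the needle case. Knüpfer and Nolte [KN] found its scaling law $|\Omega|^{5/7}(\log|\Omega|)^{1/7}$. Knüpfer and Stantejsky [KS] found its $\Gamma$-limit, assuming that the rescaled sets are uniformly bounded.

### 1.3 New results

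Assume from now on that $a>0$. In any dimension let
$$\mathcal E(\phi)=\int\tfrac12|\nabla\phi|^2-\tfrac12|\phi|^4+\tfrac2p|\phi|^p .$$
Define
$$e(m)=\inf\{\mathcal E(\phi):\phi\in H^1(\mathbb R^d),\ \|\phi\|_2^2=m\},\qquad [h]^2=\frac1{(2\pi)^k}\int_{\mathbb R^k}|\eta|^d|\hat h|^2,$$
$$\mu=\inf\Big\{\int h:\ 0\le h\in L^1(\mathbb R^k),\ \ [h]^2+\int e(h)<0\Big\}.$$
The number $\mu$ depends only on $p$ and the sign of $\lambda_2$.

**Theorem 1 (the threshold).** Let $g=b/a$ and $N=a^{-3/2}(\lambda_3/a)^{1/(p-4)}$.

1. A minimizer of mass $c$ exists if and only if $c\ge c_b$.
2. $c_b=N\mathfrak c(g)$, where $\mathfrak c:[0,\infty)\to(0,\infty)$ is continuous and nondecreasing, and depends only on $p$ and the sign of $\lambda_2$.
3. $0<\mu<\infty$, and as $g\to\infty$,
$$\mathfrak c(g)\sim\mu\sqrt{\frac{g\log g}{8\pi}}\quad\text{(needle)},\qquad \mathfrak c(g)\sim\frac{\mu g^2}{16}\quad\text{(pancake)}.$$
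4. In the needle case, $\displaystyle \mu=\min_{\nu>0}\frac4\nu\int_0^\infty\sqrt{(e(t)+\nu t)_+}\,dt$.

Thus for all parameters $c_b$ is comparable to $N(1+g\log(1+g))^{1/2}$ in the needle case and to $N(1+g)^2$ in the pancake case. The constants depend only on $p$.

Since $\lambda_c(\varepsilon)=2^{3/2}(\varepsilon-1)^{-5/2}\,\mathfrak c\big(\tfrac{3\varepsilon}{\varepsilon-1}\big)$, the answer to Triay's question is
$$\lambda_c(\varepsilon)\sim\mu\sqrt{\frac3\pi}\,\frac{|\log(\varepsilon-1)|^{1/2}}{(\varepsilon-1)^3}\quad(\varepsilon\downarrow1),\qquad \lambda_c(\varepsilon)\sim\frac{2^{3/2}\mathfrak c(3)}{\varepsilon^{5/2}}\quad(\varepsilon\to\infty).$$

The preprint [T] also states the upper bound $84.437(\varepsilon-1)^{-5/2}$, obtained by numerical optimization over Gaussians. By Theorem 1 this bound cannot hold near $\varepsilon=1$. The Gaussian bound in [T] before optimization is consistent with our result: it contains the inverse of an aspect ratio that must tend to $0$.

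For the second theorem set
$$\rho_*=\Big(\frac{pa}{2(p-2)\lambda_3}\Big)^{\frac2{p-4}},\qquad \beta_*=\frac{(p-4)a\rho_*}{2(p-2)},\qquad W(t)=\beta_*t^2-\frac a2t^4+\frac{2\lambda_3}pt^p .$$
For $t>0$ we have $W(t)\ge0$, with equality only at $t=\sqrt{\rho_*}$. Let $\sigma=\int_0^{\sqrt{\rho_*}}\sqrt{2W}$.

In the **needle case** define
$$L_c=\Big(\frac{\pi\rho_*b^2}{6125\,\sigma^2}\Big)^{1/7}c^{3/7}(\log c)^{2/7},\qquad \Sigma_c=7\sigma\Big(\frac{\pi cL_c}{5\rho_*}\Big)^{1/2}.$$
Let $H_*$ be supported in $[-1,1]$ and given by $H_*\big(\frac{2\varphi+\sin2\varphi}\pi\big)=\frac45\cos^4\varphi$ for $|\varphi|\le\frac\pi2$.

In the **pancake case** define
$$L_c=\Big(\frac{9b}{64\pi\sigma}\Big)^{1/5}c^{2/5},\qquad \Sigma_c=\frac{10\pi}3\sigma L_c^2,\qquad H_*(y)=\frac3{2\pi}\sqrt{(1-|y|^2)_+}.$$
In both cases $\int H_*=1$.

**Theorem 2 (large mass).** As $c\to\infty$,
$$\gamma(c)=-\beta_*c+(1+o(1))\,\Sigma_c .$$
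Suppose that $\|u_c\|_2^2=c$ and $E(u_c)\le\gamma(c)+o(\Sigma_c)$ along a sequence $c\to\infty$. Then there are $x_c\in\mathbb R^3$ such that, weakly as probability measures,
$$c^{-1}L_c^3\,|u_c(x_c+L_cx)|^2\,dx\ \rightharpoonup\ H_*(y)\,dy\otimes\delta_0(dz).$$
For each $\epsilon>0$, all but $o(c)$ of the mass lies where $\big||u_c|^2-\rho_*\big|<\epsilon$.

The correction $\Sigma_c$ has order $c^{5/7}(\log c)^{1/7}$ for needles and $c^{4/5}$ for pancakes.

Theorem 1(1) extends the known endpoint results to all $p$ by a standard argument. The main contributions are Theorem 1(3),(4) and Theorem 2.

## 2. Preliminaries

Put $u(x)=\sqrt{n_0}\,\tilde u(x/l_0)$ with $n_0=(a/\lambda_3)^{2/(p-4)}$ and $l_0=(an_0)^{-1/2}$. Then
$$E(u)=n_0l_0E_g(\tilde u),\qquad \|u\|_2^2=N\|\tilde u\|_2^2,\qquad E_g(u):=\mathcal E(u)+\tfrac g2D(|u|^2).\tag{2.1}$$
Both theorems are invariant under this scaling. We therefore take $a=\lambda_3=1$ and $b=g$, and write $\mathfrak c(g)$ for the threshold of $E_g$.

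Write $M=\|u\|_2^2$, $A=\|\nabla u\|_2^2$, $Q=\|u\|_4^4$ and $D=D(|u|^2)$. Note that $0\le D\le Q$. The dilate $u(\cdot/t)$ has mass $t^3M$, and
$$E_g(u(\cdot/t))=t^3E_g(u)-\tfrac12(t^3-t)A.\tag{2.2}$$
Hence $\mathfrak c(g)=\inf\{M(u):E_g(u)<0\}$.

If $u\neq0$ and $E_g(u)\le0$, then $A+gD+\frac4p\|u\|_p^p\le Q$. Using $t^4\le\frac2pt^p+Ct^2$ and $Q\le CM^{1/2}A^{3/2}$, we get
$$A+gD\le Q\le CM,\qquad MA\ge1/C,\tag{2.3}$$
with $C$ independent of $g$.

**Proof of Theorem 1(1).** By [LS] we need only treat $c=\mathfrak c(g)$, where $\gamma(c)=0$. By (2.2), every nonzero function of mass less than $c$ has positive energy.

Take $u_j$ with $E_g(u_j)<0$ and $M(u_j)\to c$. By (2.3), $u_j$ is bounded in $H^1$ and $Q(u_j)\ge1/C$. By Lions' lemma [L], after translating and passing to a subsequence, $u_j\to u\ne0$ weakly and a.e.

Put $r_j=u_j-u$. Then $|r_j|^2\rightharpoonup0$ in $L^2$, so $ur_j\to0$ in $L^2$. Since $D$ is a bounded quadratic form on $L^2$, this and the Brezis–Lieb lemma [BL] give
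$$E_g(u_j)=E_g(u)+E_g(r_j)+o(1).$$
For large $j$ we have $M(r_j)<c$, so $E_g(r_j)\ge0$. Therefore $E_g(u)\le0$, which forces $M(u)=c$. ∎

**Proof of Theorem 1(2).** Only continuity needs proof. Let $g,g'$ be close and lie in a bounded set. Suppose $E_g(u)<0$ and $M(u)\le\mathfrak c(g)+1$. By (2.3), $E_{g'}(u)\le C|g-g'|$ and $A\ge1/C$. Then (2.2) gives $\mathfrak c(g')\le(1+C|g-g'|)\,\mathfrak c(g)$. ∎

Let $f(m)=e(m)+\beta_*m$. Put $s=2\sigma$ if $d=1$, and $s=2\sigma\sqrt{\pi/\rho_*}$ if $d=2$.

**Lemma 3.**

(a) $e\le0$, and $e(m)/m$ is nonincreasing with limit $-\beta_*$. In particular $f\geq0$, $e$ is nonincreasing, and $e(\sum m_j)\le\sum e(m_j)$.

(b) $e(m)\ge-C\min(m,m^3)$. If $d=2$, then $e=0$ near $0$. For all $m,m'\ge0$,
$$e(m')\le e(m)+C\min(1,\sqrt m)\,|m-m'|.$$

(c) $\liminf_{m\to\infty}f(m)/m^{1-1/d}\ge s$.

*Proof.* (a) Spreading a function at fixed mass gives $e\le0$. By dilation,
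$$\frac{e(m)}m=\inf_{\|\phi\|_2=1}\Big\{\tfrac12m^{-2/d}\|\nabla\phi\|_2^2+\int W(|\phi|)\Big\}-\beta_* .$$
The term $\int W(|\phi|)$ can be made arbitrarily small by approximating $\sqrt{\rho_*}$ times an indicator function.

(b) Let $\phi$ have mass $m>0$ and $\mathcal E(\phi)\le0$. As before, $A\le Q\le Cm$. The Gagliardo–Nirenberg inequality
$$Q\le Cm^{2-d/2}A^{d/2}\tag{2.4}$$
gives $Q\le Cm^3$ if $d=1$, and $m\ge1/C$ if $d=2$. So $Q\le C\min(m,m^3)$, and the first two claims follow.

The last claim is trivial if $m'\ge m$ or $e(m)=0$. Otherwise, multiply a near-minimizer by $\sqrt{m'/m}$. This raises its energy by at most $(1-m'/m)Q$.

(c) We use the Modica–Mortola argument [M]. Let $\phi\ge0$ have mass $m$ and $\int\frac12|\nabla\phi|^2+W(\phi)=O(m^{1-1/d})$. We have $W(t)\ge t^2/C_\epsilon$ for $|t-\sqrt{\rho_*}|\ge\epsilon$. Therefore
$$|\{\phi>\sqrt{\rho_*}-\epsilon\}|\ge(1-o(1))\,m/(\sqrt{\rho_*}+\epsilon)^2 .$$
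By the coarea formula,
$$\int\tfrac12|\nabla\phi|^2+W(\phi)\ge\int_0^{\sqrt{\rho_*}-\epsilon}\sqrt{2W(t)}\,\operatorname{Per}\{\phi>t\}\,dt.$$
Apply the isoperimetric inequality, let $m\to\infty$, and then let $\epsilon\to0$. ∎

The seminorm $[h]$ equals $\|h'\|_2$ in the needle case and is the $\dot H^{1/2}(\mathbb R^2)$ seminorm in the pancake case. It does not increase when $h$ is composed with a contraction fixing $0$. We will use the standard inequalities
$$\|h\|_\infty^3\le C\|h\|_1[h]^2\quad\text{(needle)},\qquad \|h\|_4\le C[h]\quad\text{(pancake)}.\tag{2.5}$$

## 3. Dimension reduction by random shears

For $v\in\mathbb R^2$ define $vz\in\mathbb R^k$ and $v\eta\in\mathbb R^d$ as a scalar product or a scalar multiple, as the dimensions require. Then $\eta\cdot vz=v\eta\cdot z$. Define a measure on $\mathbb R^2$ by
$$\Pi(dv)=\frac{dv}{4\pi^2(1+|v|^2)}\quad\text{(needle)},\qquad \Pi(dv)=\frac{dv}{4\pi(1+|v|^2)^{3/2}}\quad\text{(pancake)}.$$
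Its mass on $\{|v|\le V\}$ is
$$\Lambda_V=\frac{\log(1+V^2)}{4\pi}\quad\text{(needle)},\qquad \Lambda_V=\frac12\Big(1-\frac1{\sqrt{1+V^2}}\Big)\quad\text{(pancake)}.$$
For $\eta\ne0$ and $F\ge0$,
$$|\eta|^d\int F(v\eta)\,\Pi(dv)=\frac1{(2\pi)^d}\int_{\mathbb R^d}F(\zeta)\frac{|\eta|^2}{|\eta|^2+|\zeta|^2}\,d\zeta.\tag{3.1}$$
In the needle case this is the substitution $\zeta=v\eta$. In the pancake case, first integrate out the component of $v$ orthogonal to $\eta$.

The sheared marginal $h_v(y)=\int\rho(y-vz,z)\,dz$ has Fourier transform $\hat\rho(\eta,v\eta)$. Thus (3.1) gives the exact identity
$$D(\rho)=\int[h_v]^2\,\Pi(dv).\tag{3.2}$$

A large shear can greatly increase the kinetic energy. To avoid this, we cut $u$ into pieces of width $\ell$ in $z$ and translate each piece rigidly. The cutting is the usual IMS localization, averaged over the position of the lattice.

**Proposition 4.** Let $0\neq u\in H^1(\mathbb R^3)$, $\rho=|u|^2$, $\ell,V\ge1$ and $\tau=\ell V$. Let $\omega=(z_0,v)$ be random, with $z_0$ uniform on $[0,\ell)^d$ and $v$ independent with law $\Lambda_V^{-1}\Pi|_{\{|v|\le V\}}$. There are functions $h_\omega,\bar h_\omega\ge0$ on $\mathbb R^k$, each of integral $M$, such that
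$$\mathbb E\int e(h_\omega)\le\mathcal E(u)+C(M+Q)/\ell,\tag{3.3}$$
$$\Lambda_V\,\mathbb E\big([\bar h_\omega]^2+\tau^{-d}\|h_\omega-\bar h_\omega\|_2^2\big)\le D(\rho).\tag{3.4}$$
Moreover, let $(Y,Z)$ have density $\rho/M$. For each fixed $\omega$, the function $h_\omega/M$ is the density of $Y+vZ'$ for a random variable $Z'$ with $|Z'-Z|\le3\ell$.

*Proof.* **Construction.** Let $P(t)=\sin^2(\pi t/2)$ on $[0,1]$, with $P=0$ for $t<0$ and $P=1$ for $t>1$. Define the Lipschitz function $\chi\ge0$ by
$$\chi(z)^2=\prod_{i=1}^d\big(P(z_i)-P(z_i-\ell)\big).$$
For $j\in z_0+\ell\mathbb Z^d$ put $\chi_j=\chi(\cdot-j)$, so that $\sum_j\chi_j^2=1$. Set
$$m_j(y)=\int\chi_j(z)^2\rho(y,z)\,dz,\qquad h_\omega(y)=\sum_jm_j(y-vj).$$
Choosing $Z'=j$ with conditional probability $\chi_j(Z)^2$ proves the last assertion.

**The local energy.** We have $\sum_j\chi_j^p\le1$ and
$$\sum_j|\nabla_z(\chi_ju)|^2=|\nabla_zu|^2+|u|^2\sum_j|\nabla\chi_j|^2 .$$
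The functions $\sum_j|\nabla\chi_j|^2$ and $1-\sum_j\chi_j^4$ are bounded uniformly in $\ell$. At any given $z$ they vanish with probability at least $1-d/\ell$. Applying the definition of $e$ to each $\chi_ju(y,\cdot)$ gives
$$\mathbb E\sum_j\int e(m_j)\le\mathcal E(u)+C(M+Q)/\ell .$$
By subadditivity and translation invariance, $\int e(h_\omega)\le\sum_j\int e(m_j)$. This proves (3.3).

**The dipolar energy.** Let $\Gamma=(2\pi/\ell)\mathbb Z^d$ and $\theta=\ell^{-2d}|\widehat{\chi^2}|^2$. Since $\chi^2$ is $1_{[0,\ell]^d}$ convolved with a probability density,
$$\theta(\zeta)\le\prod_i\frac{\sin^2(\ell\zeta_i/2)}{(\ell\zeta_i/2)^2}\le1 .$$
If $\zeta'\in\zeta+\Gamma$, periodicity of $\sin^2$ gives $\theta(\zeta)\zeta_i^2\le(\zeta_i')^2$ for each $i$. Hence
$$\frac{\theta(\zeta)}{|\eta|^2+|\zeta'|^2}\le\frac1{|\eta|^2+|\zeta|^2}.\tag{3.5}$$

As a function of $z_0$, the sum $\hat h_\omega(\eta)=\sum_j\hat m_j(\eta)e^{-iv\eta\cdot j}$ is the periodization of an integrable function. Parseval's identity gives
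$$\mathbb E_{z_0}|\hat h_\omega(\eta)|^2=\sum_{q\in\Gamma}\theta(v\eta+q)\,|\hat\rho(\eta,v\eta+q)|^2 .$$
Average over $v$, using (3.1) and $|v\eta|\le V|\eta|$:
$$\Lambda_V|\eta|^d\,\mathbb E|\hat h_\omega(\eta)|^2\le\frac1{(2\pi)^d}\int|\hat\rho(\eta,\zeta)|^2\sum_{\substack{\zeta'\in\zeta+\Gamma\\|\zeta'|\le V|\eta|}}\frac{\theta(\zeta)|\eta|^2}{|\eta|^2+|\zeta'|^2}\,d\zeta .$$
The sum has at most $(1+\tau|\eta|/\pi)^d$ terms, and at most one term if $\tau|\eta|<\pi$. So it always has at most $1+(\tau|\eta|)^d$ terms. By (3.5),
$$\Lambda_V\,\mathbb E\,\frac1{(2\pi)^k}\int\frac{|\eta|^d}{1+(\tau|\eta|)^d}|\hat h_\omega|^2\,d\eta\le D(\rho).\tag{3.6}$$

Define $\bar h_\omega=(1+\tau^d|\nabla|^d)^{-1}h_\omega$. This resolvent is convolution with an average of heat kernels ($d=2$) or Poisson kernels ($d=1$), so it preserves positivity and mass. By Plancherel's identity, the left sides of (3.4) and (3.6) are equal. ∎

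## 4. The threshold: proof of Theorem 1(3),(4)

Dilating a test function $h$ with $\int e(h)<0$ shows that $\mu<\infty$. By Lemma 3(b) and (2.5),
$$\int|e(h)|\le C\int h^4\le C\|h\|_1^2[h]^2\quad\text{(needle)},$$
$$\int|e(h)|\le C\int h^{5/2}\le C\|h\|_1^{1/2}[h]^2\quad\text{(pancake)}.$$
Hence $\mu>0$. By dilation, for every $G>0$,
$$\int e(h)+G[h]^2\ge0\qquad\text{if }h\ge0\text{ and }\int h<\mu G^{k/d}.\tag{4.1}$$

In this section let $L=L(g)$ be $(g\log g/8\pi)^{1/2}$ in the needle case and $g/4$ in the pancake case. Then $\frac g2\Lambda_L\sim L^d$. We must show that $\mathfrak c(g)\sim\mu L^k$.

### 4.1 Upper bound

Fix $\delta>0$ and $H\ge0$ with $\int H<\mu+\delta$ and $[H]^2+\int e(H)<0$. Since $e$ is Lipschitz, we may assume by density that $H\in C_c^\infty$. Replace $H$ by $\chi_0^2(H+\epsilon)$, where $\epsilon$ is small and $\chi_0\ge0$ is a cutoff equal to $1$ on $\operatorname{supp}H$. We may thus assume $\sqrt H\in C_c^\infty$.

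We first construct $U\in C_c^\infty(\mathbb R^3)$ with
$$\int U^2\,dz=H,\qquad [H]^2+\int\mathcal E(U(y,\cdot))\,dy<0.\tag{4.2}$$
By compactness, for each $\epsilon>0$ there are finitely many $L^2$-normalized functions $0\le\psi_i\in C_c^\infty(\mathbb R^d)$ such that
$$\min_i\mathcal E(\sqrt m\,\psi_i)\le e(m)+\epsilon\qquad\text{for }0\le m\le\max H.$$
Partition $\mathbb R^k$ according to a minimizing index for $m=H(y)$. Mollify the indicator functions of the pieces to get a smooth partition of unity $\vartheta_i$, and set
$$U(y,z)=\sqrt{H(y)}\ \frac{\sum_i\vartheta_i(y)\psi_i(z)}{\|\sum_i\vartheta_i(y)\psi_i\|_2}.$$
The denominator is bounded below because $\psi_i\ge0$. By dominated convergence, (4.2) holds if first $\epsilon$ and then the mollification scale are small enough.

Let $H_v$ be the sheared marginals of $U^2$. Since $\widehat{U^2}$ is a Schwartz function, $v\mapsto[H_v]^2$ is bounded and continuous. In the needle case it is also $O(|v|^{-3})$. For $u(y,z)=U(y/L,z)$, identity (3.2) therefore gives
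$$D(u^2)=L^{k-d}\int[H_{v/L}]^2\,\Pi(dv)=L^{k-d}\Lambda_L\big([H]^2+o(1)\big).$$
So $L^{-k}E_g(u)$ converges to the negative number in (4.2). Thus $\mathfrak c(g)\le(\mu+\delta)L^k$ for large $g$.

### 4.2 Lower bound

**Step 1.** *For fixed $\delta>0$ and large $g$,*
$$M(u)\le(1-\delta)\mu L^k\quad\Longrightarrow\quad E_g(u)\ge-CM/\log^2g.\tag{4.3}$$

We may assume $E_g(u)<0$, so that $Q\le CM$. Apply Proposition 4 with $\ell=\log^2g$ and $V=L/\log^4g$. Then $\tau=L/\log^2g$ and $G:=\frac g2\Lambda_V\sim L^d$. By Lemma 3(b) and Young's inequality,
$$e(h_\omega)\ge e(\bar h_\omega)-G\tau^{-d}|h_\omega-\bar h_\omega|^2-C\tau^dG^{-1}h_\omega .$$
Combining this with (3.3) and (3.4),
$$E_g(u)\ge\mathbb E\Big(\int e(\bar h_\omega)+G[\bar h_\omega]^2\Big)-CM\big(\ell^{-1}+\tau^d/G\big).$$
The expectation is nonnegative by (4.1). This proves (4.3).

**Step 2.** *If $E_g(u)<0$, $M\le\mu L^k$ and $g$ is large, then $Q\ge M/(C\log g)$.*

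By (3.2) and (2.3), there is $v$ with $|v|\le1$ and $[h_v]^2\le CQ/g$. The function $u(y-vz,z)$ has slice masses $h_v(y)$ and the same $L^4$ norm as $u$. Its $z$-gradient has squared norm at most $2A\le2Q$. We apply (2.4) to its slices and then use (2.5).

In the needle case we get $Q\le C\|h_v\|_\infty Q$. Hence
$$1\le C\|h_v\|_\infty^3\le CMQ/g.$$

In the pancake case we get $Q\le C\|h_v\|_3^{3/2}Q^{1/2}$. Hence
$$Q\le C\|h_v\|_3^3\le CM^{1/3}\|h_v\|_4^{8/3}\le CM^{1/3}(Q/g)^{4/3},$$
that is, $MQ\ge g^4/C$.

Since $M^2\le Cg\log g$ in the first case and $M^2\le Cg^4$ in the second, Step 2 follows.

**Step 3.** Suppose that $E_g(u)<0$ and $M(u)\le(1-\delta)\mu L^k$ along a sequence $g\to\infty$. The functional $E_g-\epsilon Q$ is the energy with parameters $(a,b,\lambda_3)=(1+2\epsilon,g,1)$. Normalize it by (2.1), so that $g$ becomes $g'=g/(1+2\epsilon)$.

For a sufficiently small fixed $\epsilon>0$, the rescaled function has mass at most $(1-\delta/2)\mu L(g')^k$. Then (4.3) gives
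$$-\epsilon Q>E_g(u)-\epsilon Q\ge-CM/\log^2g .$$
This contradicts Step 2 for large $g$. Theorem 1(3) is proved. ∎

### 4.3 The needle constant

Let $I(\nu)=4\int_0^\infty\sqrt{(e(t)+\nu t)_+}\,dt$. By Lemma 3, $I$ is finite and continuous on $(0,\beta_*)$, tends to infinity as $\nu\uparrow\beta_*$, and is infinite for $\nu\geq\beta_*$. Also $I(\nu)\ge\sqrt\nu/C$. So $I(\nu)/\nu$ attains its minimum at some $\nu_0\in(0,\beta_*)$.

Suppose $\int h'^2+e(h)<0$. Put $m=\max h$ and $\nu=-e(m)/m>0$. Then $e(t)+\nu t$ is nonnegative for $t\le m$ and nonpositive for $t\ge m$. Therefore
$$\nu\int h>\int\big(h'^2+e(h)+\nu h\big)\ge2\int|h'|\sqrt{e(h)+\nu h}\ge I(\nu).$$
This proves $\mu\ge I(\nu_0)/\nu_0$.

Conversely, write $\{t:e(t)+\nu_0t>0\}=(0,m)$. For $\nu<\nu_0$, minimality gives
$$\frac{I(\nu_0)-I(\nu)}{\nu_0-\nu}\le\frac{I(\nu_0)}{\nu_0}.$$
Letting $\nu\uparrow\nu_0$ and using Fatou's lemma,
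$$2\int_0^m\frac{t\,dt}{\sqrt{e(t)+\nu_0t}}\le\frac{I(\nu_0)}{\nu_0}.$$
The left side is the mass of the compactly supported function $h$ that rises from $0$ to $m$ and returns to $0$, with $h'^2=e(h)+\nu_0h$. By inserting a plateau at height $m$, we can give $h$ any mass larger than $I(\nu_0)/\nu_0$. Then
$$\int h'^2+e(h)=I(\nu_0)-\nu_0\int h<0.$$
This proves Theorem 1(4). ∎

## 5. The limiting shape problem

For $0\le H\in L^1(\mathbb R^k)$ put
$$\mathcal S(H)=\int_{\{H>0\}}H^{1-1/d},\qquad \mathcal J(H)=\alpha_1\mathcal S(H)+\alpha_2[H]^2.$$
The coefficients and an exponent $\kappa$ are given by
$$(\alpha_1,\alpha_2,\kappa)=\Big(\frac{2\sqrt5}7,\frac{25}{28\pi^2},\frac57\Big)\ \text{(needle)},\qquad (\alpha_1,\alpha_2,\kappa)=\Big(\frac3{5\pi},\frac8{15},\frac45\Big)\ \text{(pancake)}.$$
Up to scaling, the needle functional is the $\Gamma$-limit found in [KS].

**Lemma 5.** $\mathcal J(H)\ge(\int H)^\kappa$. If $\int H=1$, equality holds exactly for the translates of $H_*$.

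*Proof.* Let $m=\int H>0$ and $\mathcal J(H)<\infty$.

*Needle case.* We use Sz.-Nagy's classical argument. Write $\max H=H_0=\frac45t$, and let $\Psi(r)=\sqrt r-r/\sqrt{H_0}$. Then $\Psi\ge0$ on $[0,H_0]$ and $\int_0^{H_0}\sqrt\Psi=\frac\pi8H_0^{5/4}$. Thus
$$\begin{aligned}\mathcal J(H)&=\frac{\alpha_1m}{\sqrt{H_0}}+\int\big(\alpha_1\Psi(H)+\alpha_2H'^2\big)\\&\ge\frac{\alpha_1m}{\sqrt{H_0}}+4\sqrt{\alpha_1\alpha_2}\int_0^{H_0}\sqrt\Psi=\tfrac57mt^{-1/2}+\tfrac27t^{5/4}\ge m^{5/7}.\end{aligned}$$
For $m=1$, equality means that $t=1$, that $H$ is monotone on each side of a maximum point, and that $\alpha_2H'^2=\alpha_1\Psi(H)$.

The function $H_*$ satisfies these conditions, since both sides of the last equation equal $\frac47\sin^2\varphi\cos^2\varphi$. The conditions determine $H$ up to a translation and a plateau at the top. The mass constraint excludes the plateau.

*Pancake case.* We use two known facts.

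- Symmetric decreasing rearrangement does not increase $[H]$, and equality holds only for translates of symmetric decreasing functions [FS, Theorem A.1].
- $(-\Delta)^{1/2}\sqrt{(1-|y|^2)_+}=\pi/2$ in the unit disc of $\mathbb R^2$ [G].

By the second fact, the $\dot H^{1/2}$ inner product of $H_*$ with a function of mass $m$ supported in the unit disc is $\frac34m$. In particular $[H_*]^2=\frac34$.

Write $\mathcal S(H)=\pi R^2$. Rearrangement, scaling and the Cauchy–Schwarz inequality give $[H]^2\ge\frac34m^2R^{-3}$. Hence
$$\mathcal J(H)\ge\tfrac35R^2+\tfrac25m^2R^{-3}\ge m^{4/5}.$$
For $m=1$, equality holds exactly when $R=1$ and $H$ is a translate of $H_*$. ∎

**Lemma 6.** If $H_j\ge0$, $\int H_j\to1$ and $\mathcal J(H_j)\to1$, then $H_j\to H_*$ in $L^1$ up to translations.

*Proof.* It suffices to find such a subsequence. The sequence is bounded in $H^{d/2}(\mathbb R^k)$, and
$$\int\min(H_j,\delta)\le\delta^{1/d}\mathcal S(H_j)\le C\delta^{1/d}.\tag{5.1}$$
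It follows that $\int H_j^{5/2}\ge1/C$. On each unit cube $B$, the Hölder and Sobolev inequalities give
$$\int_BH_j^{5/2}\le C\|H_j\|_{L^1(B)}^{1/2}\|H_j\|_{H^{d/2}(B)}^2 .$$
Summing over a tiling shows that some cube carries mass at least $1/C$. After translating and passing to a subsequence, $H_j\to H$ weakly in $H^{d/2}$, in $L^1_{\rm loc}$ and a.e., with $m=\int H\in(0,1]$.

Put $R_j=(H_j-H-\delta)_+$. Weak convergence and the contraction property give
$$[H_j]^2\ge[H]^2+[R_j]^2+o(1).$$
A fixed ball contributes $o(1)$ to $\mathcal S(R_j)$, and outside it we have $R_j\le H_j$. Fatou's lemma on larger and larger balls therefore gives
$$\liminf\big(\mathcal S(H_j)-\mathcal S(R_j)\big)\ge\mathcal S(H).$$
Finally, $R_j\ge H_j-H-\min(H_j,\delta)$. By (5.1), $\liminf\int R_j\ge1-m-C\delta^{1/d}$.

Apply Lemma 5 to $R_j$ and let $\delta\to0$. We obtain
$$1\ge\mathcal J(H)+(1-m)^\kappa\ge m^\kappa+(1-m)^\kappa .$$
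Since $\kappa<1$, it follows that $m=1$ and $\mathcal J(H)=1$. Lemma 5 identifies $H$, and Scheffé's lemma gives convergence in $L^1$. ∎

## 6. Proof of Theorem 2

Now $g$ is fixed and constants may depend on it. Write
$$L=L_c,\qquad \Sigma=\Sigma_c,\qquad n=c/L^k,\qquad w=n^{1/d}.$$
The length $w$ is the expected width of the droplet. We have $w\to\infty$ and $\Sigma\asymp c/w$. The ratio $L/w$ is $c^{1/7+o(1)}$ in the needle case and of order $c^{1/5}$ in the pancake case. Substituting the definitions gives
$$sL^kn^{1-1/d}=\alpha_1\Sigma,\qquad \tfrac g2\Lambda_{L/w}\,c^2L^{-3}=(\alpha_2+o(1))\Sigma.\tag{6.1}$$
If $h=nH(\cdot/L)$, then $\int h=c\int H$ and $[h]^2=c^2L^{-3}[H]^2$.

We work with the sum of nonnegative terms
$$\mathcal F(u)=E_g(u)+\beta_*M=\int\big(\tfrac12|\nabla u|^2+W(|u|)\big)+\tfrac g2D(|u|^2).$$

### 6.1 Upper bound

Fix $\epsilon>0$. Choose $H\ge0$ with $\int H=1$ and $\mathcal J(H)\le1+\epsilon$, such that $H^{1/d}$ is Lipschitz and compactly supported. A normalization of $(H_*^{1/d}-\delta)_+^d$ with small $\delta$ has these properties.

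Let $h=nH(\cdot/L)$. Define $r(y)$ by $\rho_*\omega_dr^d=h$, where $\omega_1=2$ and $\omega_2=\pi$. Then $r\le Cw$ and $|\nabla r|\le Cw/L$.

By truncating a solution of $q'=\sqrt{2W(q)}$, choose a nondecreasing Lipschitz function $q$ with $q=0$ on $(-\infty,0]$, $q=\sqrt{\rho_*}$ near $+\infty$, and
$$\int\tfrac12q'^2+W(q)\le(1+\epsilon)\sigma.$$
Put $u(y,z)=q(r(y)-|z|)$. Then $M(u)=(1+o(1))c$. Polar coordinates in $z$ and (6.1) give
$$\int\tfrac12|\nabla u|^2+W(u)\le(1+\epsilon+o(1))\,\sigma\int_{\{r>0\}}d\,\omega_d\,r^{d-1}\,dy=(1+\epsilon+o(1))\,\alpha_1\mathcal S(H)\,\Sigma.\tag{6.2}$$

We next estimate $D(u^2)$. Let $\Phi(r,\zeta)=\int q(r-|z|)^2e^{-i\zeta\cdot z}dz$. Since $|\partial_r\Phi|\le\rho_*\,d\,\omega_d\,r^{d-1}$,
$$|\Phi(r(y),\zeta)-\Phi(r(y'),\zeta)|\le|h(y)-h(y')|.$$
For $\zeta\ne0$ we can write $|\eta|^2/(|\eta|^2+|\zeta|^2)=1-\hat k_\zeta(\eta)$, where $k_\zeta$ is an even probability density. The quadratic form with this symbol is
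$$\tfrac12\iint k_\zeta(y-y')\,|\phi(y)-\phi(y')|^2\,dy\,dy'.$$
Consequently, for every $\zeta\neq0$,
$$\int\frac{|\eta|^2\,|\widehat{u^2}(\eta,\zeta)|^2}{|\eta|^2+|\zeta|^2}\,d\eta\le\int\frac{|\eta|^2\,|\hat h(\eta)|^2}{|\eta|^2+|\zeta|^2}\,d\eta.\tag{6.3}$$

In the pancake case, integrating (6.3) over $\zeta$ gives $D(u^2)\le\frac12[h]^2$.

In the needle case, (6.3) bounds the contribution of $|\zeta|\le1/w$ to $D(u^2)$ by
$$\frac1{8\pi^2}\int\eta^2\log\big(1+(w\eta)^{-2}\big)|\hat h|^2\,d\eta\le\Lambda_{L/w}[h]^2+Cc^2L^{-3}.$$
Here we used $\log(1+(w\eta)^{-2})\le\log(1+L^2/w^2)+(L\eta)^{-2}$. For the remaining frequencies, the Bessel bound $|J_0(t)|\le Ct^{-1/2}$ gives $|\partial_r\Phi|\le C(w/|\zeta|)^{1/2}$. They contribute at most
$$C\int_{|\zeta|>1/w}\frac{w}{|\zeta|^3}\,d\zeta\int r'^2\,dy\le\frac{Cw^4}L=Cc^2L^{-3}.$$

In both cases (6.1) gives $\frac g2D(u^2)\le(\alpha_2[H]^2+o(1))\Sigma$. A dilation by a factor $1+o(1)$ makes the mass exactly $c$ and changes $\mathcal F$ by a factor $1+o(1)$. Adding (6.2) and letting $\epsilon\to0$, we conclude that
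$$\gamma(c)+\beta_*c\le(1+o(1))\Sigma.\tag{6.4}$$

### 6.2 Lower bound

Let $f_c(t)=f(nt)/(sn^{1-1/d})$. For probability densities $H,\bar H$ on $\mathbb R^k$ define
$$\mathcal J_c(H,\bar H)=\alpha_1\int f_c(H)+\alpha_2\big([\bar H]^2+(\log c)\|H-\bar H\|_2^2\big).$$

**Lemma 7.** Along any sequence $c\to\infty$ and any corresponding sequence of pairs $(H,\bar H)$, we have $\liminf\mathcal J_c(H,\bar H)\ge1$. If $\mathcal J_c(H,\bar H)\to1$, then $H\to H_*$ in $L^1$ up to translations.

*Proof.* We may assume $\mathcal J_c\le2$. Put $\epsilon=(\log c)^{-1/4}$. Then $n\epsilon\to\infty$ and $\|H-\bar H\|_2=o(\epsilon)$. By Lemma 3(c),
$$f_c(t)\ge(1-o(1))\,t^{1-1/d}\qquad\text{uniformly for }t\ge\epsilon.$$
Since $f_c(t)/t$ is nonincreasing, we also have $f_c(t)\ge\frac12\epsilon^{-1/(2d)}t$ for $t\le\sqrt\epsilon$. Hence $\int_{\{H\le\sqrt\epsilon\}}H\to0$.

Let $\tilde H=(\bar H-2\epsilon)_+$. Because $|\{H>\sqrt\epsilon\}|\le\epsilon^{-1/2}$,
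$$\int(H-\tilde H)_+\le o(1)+\epsilon^{-1/4}\|H-\bar H\|_2+2\sqrt\epsilon\to0 .$$
Since $\int\tilde H\le1=\int H$, this implies $\|H-\tilde H\|_1\to0$.

The set $B=\{|H-\bar H|>\epsilon\}$ has measure $o(1)$. By Hölder's inequality it contributes at most $|B|^{1/d}$ to $\mathcal S(\tilde H)$. Outside $B$, $\tilde H>0$ implies $H\ge\tilde H+\epsilon$. Also $[\tilde H]\le[\bar H]$. Therefore
$$\mathcal J(\tilde H)\le\mathcal J_c(H,\bar H)+o(1).$$
Now apply Lemmas 5 and 6 to $\tilde H$. ∎

Let $u=u_c$ be as in Theorem 2, for example a minimizer. By (6.4), $\mathcal F(u)\le(1+o(1))\Sigma=o(c)$. Hence $E_g(u)<0$ and $Q\le Cc$.

Apply Proposition 4 with
$$\ell=w\log c,\qquad V=\frac L{w\log^2c},\qquad \tau=\frac L{\log c}.$$
Then $\Lambda_V\sim\Lambda_{L/w}$, and the error in (3.3) is $o(\Sigma)$. Write $h_\omega=nH_\omega(\cdot/L)$ and $\bar h_\omega=n\bar H_\omega(\cdot/L)$. Lemma 7, (3.3), (3.4) and (6.1) give
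$$1-o(1)\le\inf\mathcal J_c\le\mathbb E\,\mathcal J_c(H_\omega,\bar H_\omega)\le\frac{\mathcal F(u)}\Sigma+o(1)\le1+o(1).\tag{6.5}$$
This proves the expansion of $\gamma(c)$.

The assertion about the density $\rho_*$ follows from $\int W(|u|)=o(c)$ and the bound $W(t)\ge t^2/C_\epsilon$ for $|t^2-\rho_*|\ge\epsilon$.

### 6.3 The limiting distribution

By (6.5) and Markov's inequality, there are events $\Omega_c$ with $\mathbb P(\Omega_c)\to1$ on which $\mathcal J_c(H_\omega,\bar H_\omega)\to1$ uniformly.

Let $(Y,Z)$ have density $|u|^2/c$, and choose any $\omega=(z_0,v)\in\Omega_c$. In Proposition 4 we have $|v|\,|Z'-Z|\le3\tau=o(L)$. Lemma 7 therefore shows that
$$(Y+vZ)/L\ \text{ converges in law to }H_*(y)\,dy,\text{ up to deterministic shifts.}\tag{6.6}$$

It remains to remove the shear. Choose $T=T_c\to\infty$ so that each of the three sets
$$\{|v|\le\sqrt T\},\qquad\{|v|\ge T,\ |\arg v|<\tfrac\pi8\},\qquad\{|v|\ge T,\ |\arg v-\tfrac\pi2|<\tfrac\pi8\}$$
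has probability greater than $1-\mathbb P(\Omega_c)$. In the needle case $T=\sqrt V$ works, since all three probabilities then have positive limits. In the pancake case they have positive limits for each fixed $T$, so any sufficiently slowly growing $T$ works.

Each of the three sets thus contains a vector for which (6.6) holds. Call these vectors $v^0,v^1,v^2$ respectively.

By subtraction, $(v^i-v^0)Z/L$ is tight up to deterministic shifts for $i=1,2$. The two vectors $v^i-v^0$ have length at least $T/2$, and their angle stays away from $0$ and $\pi$. Hence there are $z_c\in\mathbb R^d$ such that $T(Z-z_c)/L$ is tight.

Since $|v^0|\le\sqrt T$, both $(Z-z_c)/L$ and $v^0(Z-z_c)/L$ tend to $0$ in probability. Applying (6.6) with $v^0$, we find $y_c$ such that $(Y-y_c)/L$ converges in law to $H_*(y)\,dy$. Taking $x_c=(y_c,z_c)$ completes the proof of Theorem 2. ∎
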